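\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{plan}[equation]{Contents}
\newtheorem{construction}[equation]{The obstruction map}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Defres}{Defres}
\DeclareMathOperator{\Indinf}{Indinf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}_{\geq 2}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\normal}{\trianglelefteq}
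\newcommand{\glue}{\varprojlim_{1<Q\leq P}D\big(N_P(Q)/Q\big)}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf A short proof of the gluing theorem}
\centerline{\large\bf for endo-permutation modules}
\vspace{1cm}

{\footnotesize\noindent
{\bf Abstract:} Let $p$ be an odd prime and $P$ a finite $p$-group. Bouc proved that a
compatible family of elements of the Dade groups $D\big(N_P(Q)/Q\big)$, for $Q\neq 1$,
comes from $D(P)$ exactly when its obstruction class in $H^1\big(\A(P),\Z\big)^{(P)}$
vanishes. We give a short proof of this theorem. The family is lifted to superclass
functions, and a normal subgroup $E\cong(\Z/p\Z)^2$ is used to make the lifts unique,
hence compatible. This solves the problem at all subgroups except those of order $p$
outside $C_P(E)$. At these subgroups only endo-trivial modules remain, and the
obstruction can be computed by hand.\par}

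\section{Introduction}

Let $p$ be an odd prime and $P$ a finite $p$-group. An element of the Dade group $D(P)$
has a local component in $D\big(N_P(Q)/Q\big)$ for each non-trivial subgroup $Q$,
obtained by restriction and deflation. The \emph{gluing problem} asks which compatible
families of local components arise in this way. Puig \cite{PuigCorr} showed that they
all do when $P$ is abelian, and Bouc and Th\'evenaz \cite{BTtors} treated families of
torsion elements. The general answer is the following exact sequence, due to Bouc
\cite[Theorem 2.15]{Bglue}:
\[
0\to T(P)\to D(P)\xrightarrow{r_P}\glue\xrightarrow{h_P}H^1\big(\A(P),\Z\big)^{(P)}.
\]
Here $T(P)$ is the group of endo-trivial modules, and $\A(P)$ is the poset of elementary
abelian subgroups of $P$ of rank at least~2. The other terms are defined in
Section~\ref{statement}. The purpose of this paper is to give a short proof of this
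theorem, for the same map $h_P$.

The original proof starts from the description of $D(P)$ as a limit over small sections
\cite{BTsect}. From it, Bouc derives equations and congruences which characterize
$2D(P)$, and he verifies the congruences by an inductive study of the extraspecial
subgroups of order $p^3$. The remaining torsion part is glued by means of \cite{BTtors}.
A second approach is due to Co\c skun and Yal\c c\i n \cite{CY}, who express $\Coker r_P$
through the cohomology of a category of sections. Using computations for rhetorical
biset functors and a spectral sequence, they identify $\Coker r_P$ with the kernel of
reduction modulo~2 on $H^1\big(\A(P)/P,\Z\big)$. That refinement is not reproved here.

Our argument uses none of these results, and it treats torsion and non-torsion elements
together. Its only substantial ingredient is the presentation of the Dade group as the
group of superclass functions modulo Borel--Smith functions (Theorem~\ref{presentation}).
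This presentation comes from the classification of endo-permutation modules, on which
both earlier approaches also rely. We lift each local component to a superclass
function, and try to assemble the lifts into a single function on the subgroups of $P$.
Arbitrary lifts need not agree. The main point is that a normal subgroup
$E\cong(\Z/p\Z)^2$ singles out a \emph{unique} lift (Proposition~\ref{reduced}), after
which agreement is automatic. This leaves only the subgroups of order $p$ outside
$C_P(E)$, and there a direct calculation of $h_P$ ends the proof.

The idea of studying the gluing problem through superclass functions and Borel--Smith
functions appears in \cite{Co} and \cite{CY}. Working with a normal subgroup of rank~2
and its centralizer is a classical device for $p$-groups. It is used in \cite{BTposet}
to find the homotopy type of $\A(P)$, and such a subgroup also occurs in
\cite[Section 5]{Bglue}.

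\begin{notation}
The prime $p$ is odd, $k$ is a field of characteristic $p$, and all groups denoted by
$G$ or $P$ are finite $p$-groups. A \emph{section} of $G$ is a pair $(V,U)$ with
$U\normal V\leq G$. We write $N_G(Q,R)=N_G(Q)\cap N_G(R)$, and we say that two subgroups
\emph{meet} if their intersection is non-trivial.

The Dade group $D(G)$ of endo-permutation $kG$-modules has the usual maps $\Res$,
$\Inf$, $\Def$, and $\Defres^G_{V/U}=\Def^V_{V/U}\Res^G_V$. The class of the kernel of
the augmentation $kG\to k$ is denoted by $\Omega_G$. It lies in $T(G)$. Restriction to a
subgroup $H$ maps $T(G)$ to $T(H)$ and $\Omega_G$ to $\Omega_H$. Two classical facts
will be used.
\begin{itemize}
\item[(T1)] An element $v\in D(G)$ lies in $T(G)$ if and only if
$\Defres^G_{N_G(Q)/Q}v=0$ for all $1<Q\leq G$ (Puig \cite[2.1.2]{PuigFeit}).
\item[(T2)] If $F$ is elementary abelian, then $T(F)=\Z\Omega_F$, and this group is
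infinite when $F$ has rank at least~2 (Dade \cite{Dade}).
\end{itemize}
\end{notation}

\begin{plan}
Section~\ref{statement} defines the maps and states the theorem.
Section~\ref{functions} recalls the link between superclass functions and the Dade
group. Section~\ref{ranktwo} constructs the unique lifts, and Section~\ref{proof} proves
the theorem. Section~\ref{example} extracts a formula for $\Coker r_P$ from the proof,
and applies it to the extraspecial group of order $p^5$ and exponent~$p$.
\end{plan}

\section{Statement of the main theorem}\label{statement}

The definitions and the formal statements in this section come from
\cite[Section 2]{Bglue}. We include their proofs.

\begin{notation}
A \emph{gluing datum} for $P$ is a family $u=(u_Q)_{1<Q\leq P}$, with
$u_Q\in D\big(N_P(Q)/Q\big)$, such that
\begin{itemize}
\item[(G1)] ${}^xu_Q=u_{{}^xQ}$ for all $x\in P$;
\item[(G2)] $\Defres^{N_P(Q)/Q}_{N_P(Q,R)/R}u_Q=\Res^{N_P(R)/R}_{N_P(Q,R)/R}u_R$
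whenever $1<Q\normal R$.
\end{itemize}
The gluing data form the group $\glue$. Each $v\in D(P)$ gives a gluing datum $r_P(v)$,
with components $\Defres^P_{N_P(Q)/Q}v$.

Let $u$ be a gluing datum and $F$ an elementary abelian subgroup of $P$. For
$1<Y\leq F$ put $u_{F,Y}=\Res^{N_P(Y)/Y}_{F/Y}u_Y$, and set
\[
\sigma_F(u)=-\sum_{1<Y\leq F}\mu(1,Y)\Inf_{F/Y}^F u_{F,Y}\;\in D(F),
\]
where $\mu$ is the M\"obius function of the lattice of subgroups of $F$.
\end{notation}

\begin{lemma}\label{sigma}
If $1<X\leq F$, then $\Def^F_{F/X}\sigma_F(u)=u_{F,X}$.
\end{lemma}

\begin{proof}
By (G2), the deflation of $\Inf_{F/Y}^Fu_{F,Y}$ to $F/X$ is
$a_Y=\Inf_{F/XY}^{F/X}u_{F,XY}$. This expression depends only on $XY$. It also makes
sense for $Y=1$, where it gives $a_1=u_{F,X}$. Since $X\neq1$, Weisner's theorem
\cite[Corollary 3.9.3]{St} says that $\sum_{Y:\,XY=H}\mu(1,Y)=0$ for every $H\leq F$.
Hence $\sum_{Y\leq F}\mu(1,Y)a_Y=0$, which is the assertion.
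\end{proof}

\begin{construction}
A \emph{$P$-invariant cocycle} assigns an integer $w_{A,F}$ to each pair $A\leq F$ in
$\A(P)$, in such a way that $w_{{}^xA,{}^xF}=w_{A,F}$ for $x\in P$, and
$w_{A,F}+w_{F,K}=w_{A,K}$ for $A\leq F\leq K$. The group $H^1\big(\A(P),\Z\big)^{(P)}$
is the group of these cocycles, modulo those of the form $w_{A,F}=m_F-m_A$ with
$m:\A(P)\to\Z$ a $P$-invariant function.

Let $u$ be a gluing datum, and let $A\leq F$ in $\A(P)$. By Lemma~\ref{sigma}, both
$\Res^F_A\sigma_F(u)$ and $\sigma_A(u)$ deflate to $u_{A,X}$ for every $1<X\leq A$. By
(T1) and (T2), there is a unique integer $w_{A,F}$ such that
\begin{equation}\label{cocycle}
\Res^F_A\sigma_F(u)-\sigma_A(u)=w_{A,F}\,\Omega_A .
\end{equation}
These integers are $P$-invariant by (G1), and they form a cocycle because
$\Res^F_A\Omega_F=\Omega_A$. Its class is $h_P(u)$, and $h_P$ is clearly additive.
\end{construction}

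\begin{proposition}\label{complex}
The composite $h_Pr_P$ is zero.
\end{proposition}

\begin{proof}
Let $u=r_P(v)$ and $F\in\A(P)$. By Lemma~\ref{sigma}, (T1) and (T2), there is a unique
integer $m_F$ with $\sigma_F(u)=\Res^P_Fv+m_F\Omega_F$. The function $m$ is
$P$-invariant, and \eqref{cocycle} gives $w_{A,F}=m_F-m_A$.
\end{proof}

\begin{theorem}[Bouc]\label{main}
For every odd prime $p$ and every finite $p$-group $P$, the sequence
\[
0\to T(P)\to D(P)\xrightarrow{r_P}\glue\xrightarrow{h_P}H^1\big(\A(P),\Z\big)^{(P)}
\]
is exact.
\end{theorem}

In view of (T1) and Proposition~\ref{complex}, what has to be proved is the inclusion
$\Ker h_P\subseteq\Img r_P$.

\section{Superclass functions}\label{functions}

Let $B^*(G)$ be the group of integer-valued functions on the set of subgroups of $G$
which are constant on conjugacy classes. For a section $(V,U)$, we regard an element of
$B^*(V/U)$ as a $V$-invariant function on the subgroups $R$ with $U\leq R\leq V$. With
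this convention, $\Defres^G_{V/U}:B^*(G)\to B^*(V/U)$ is just restriction of functions.
In the other direction, for $f\in B^*(V/U)$ and $R\leq G$,
\begin{equation}\label{induction}
\big(\Indinf_{V/U}^Gf\big)(R)=\sum_{x\in[R\backslash G/V]}f\big((R^x\cap V)U\big).
\end{equation}
In particular $(\Inf_{G/U}^Gf)(R)=f(RU)$. These are the usual operations on the dual of
the Burnside functor. A function $f\in B^*(G)$ is a \emph{Borel--Smith function} if
$f(U)\equiv f(V)\pmod 2$ for each section with $|V/U|=p$, and
\begin{equation}\label{BS}
f(U)-\sum_{U<X<V}f(X)+p\,f(V)=0
\end{equation}
for each section with $V/U\cong(\Z/p\Z)^2$.

\begin{theorem}\label{presentation}
There are surjective homomorphisms $\Psi_G:B^*(G)\to D(G)$ with the following
properties.
\begin{enumerate}
\item They commute with group isomorphisms, with $\Defres$, and with $\Indinf$, where
induction on Dade groups means tensor induction.
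\item $\Psi_G$ sends the characteristic function of the trivial subgroup to $\Omega_G$.
\item The kernel of $\Psi_G$ is the group of Borel--Smith functions.
\end{enumerate}
\end{theorem}

The maps and the first two properties are in \cite[Theorem 1.7]{Brem}, where the image
of $\Psi_G$ is the subgroup generated by relative syzygies. For odd $p$ this subgroup is
all of $D(G)$, by \cite[Theorem 7.7]{Bdade}. The third property is
\cite[Theorem 1.2]{BY}. We call $f$ a \emph{lift} of $\Psi_G(f)$.

The following consequence is a case of the detection theorem of Carlson and Th\'evenaz
\cite[Theorem 13.1]{CT}.

\begin{corollary}\label{detection}
If $v\in T(G)$ restricts to zero on each maximal elementary abelian subgroup of $G$,
then $v=0$.
\end{corollary}

\begin{proof}
If $V/U$ is elementary abelian, then $\Defres^G_{V/U}v=0$. This follows from (T1) when
$U\neq1$, and from the hypothesis when $U=1$. So any lift of $v$ is a Borel--Smith
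function.
\end{proof}

Next we record how compatible lifts are assembled.

\begin{lemma}\label{patch}
Let $N\normal P$ and let $u$ be a gluing datum. Suppose that lifts $f_Q$ of $u_Q$ are
given for $1<Q\leq N$, such that ${}^xf_Q=f_{{}^xQ}$ for $x\in P$, and
\begin{equation}\label{agree}
f_Q(R)=f_{R\cap N}(R)\qquad\text{whenever } Q\leq R\leq N_P(Q).
\end{equation}
Then there is $v\in D(P)$ such that $u-r_P(v)$ vanishes at every subgroup meeting $N$.
\end{lemma}

\begin{proof}
Define $f\in B^*(P)$ by $f(R)=f_{R\cap N}(R)$ if $R$ meets $N$, and $f(R)=0$ otherwise.
Put $v=\Psi_P(f)$ and $u'=u-r_P(v)$. For $1<Q\leq N$, condition \eqref{agree} says that
$\Defres^P_{N_P(Q)/Q}f=f_Q$, so $u'_Q=0$. If $R$ meets $N$ and $Q=R\cap N$, then
$N_P(R)\leq N_P(Q)$, and (G2) gives $u'_R=\Defres^{N_P(Q)/Q}_{N_P(R)/R}u'_Q=0$.
\end{proof}

\section{Normal subgroups of rank two}\label{ranktwo}

In this section $E\cong(\Z/p\Z)^2$ is a normal subgroup of $G$. Put $C=C_G(E)$, and
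choose a subgroup $Z$ of order $p$ of $E$ which is central in $G$. Then $[G,E]\leq Z$.
Moreover $|G:C|\leq p$, since $G/C$ is a $p$-subgroup of $GL_2(\mathbb{F}_p)$.

\begin{lemma}\label{conjugates}
Let $Q\leq G$ satisfy $Q\cap E=1$ and $Q\not\leq C$, and put $Q_0=Q\cap C$. Then
$QZ/Q_0\cong(\Z/p\Z)^2$. The group $Q$ has $p$ conjugates under $E$, and these, together
with $Q_0Z$, are the subgroups strictly between $Q_0$ and $QZ$.
\end{lemma}

\begin{proof}
We have $QZ=Q\times Z$ and $|Q:Q_0|=p$, which gives the first assertion. The group $E$
centralizes $Q_0$, and it normalizes $QZ$ because $[Q,E]\leq Z$. So it permutes the $p+1$
intermediate subgroups, and it fixes $Q_0Z$. It does not normalize $Q$, for otherwise
$[Q,E]\leq Q\cap E=1$. Hence the orbit of $Q$ has length~$p$.
\end{proof}

Call $f\in B^*(G)$ \emph{$E$-reduced} if it vanishes on every subgroup meeting $E$.

\begin{proposition}\label{reduced}
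\leavevmode
\begin{enumerate}
\item An element of $D(G)$ has at most one $E$-reduced lift.
\item If $v\in D(G)$ satisfies $\Defres^G_{N_G(L)/L}v=0$ for all $1<L\leq E$, then $v$
has an $E$-reduced lift.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $f$ be an $E$-reduced Borel--Smith function, and let $Q\cap E=1$. We must show
that $f(Q)=0$. If $Q\leq C$, apply \eqref{BS} to the section $(QE,Q)$. All the subgroups
involved meet $E$ except $Q$, so $f(Q)=0$. If $Q\not\leq C$, apply \eqref{BS} to the
section $(QZ,Q_0)$ of Lemma~\ref{conjugates}. We have $f(Q_0)=0$ by the first case, and
$f(Q_0Z)=f(QZ)=0$. What remains is $p\,f(Q)=0$.

2. Let $f$ be a lift of $v$. The function $\Inf_{G/E}^G\Def^G_{G/E}f$ lies in
$\Ker\Psi_G$. After subtracting it, we may assume that $f$ vanishes on the subgroups
containing $E$. For each subgroup $L$ of order $p$ of $E$, the function
\[
g_L=\Indinf_{N_G(L)/L}^G\Defres^G_{N_G(L)/L}f
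\]
also lies in $\Ker\Psi_G$. Let $R$ be a subgroup meeting $E$. By \eqref{induction},
\[
g_L(R)=\sum_{x\in[R\backslash G/N_G(L)]}f\big((R^x\cap N_G(L))L\big).
\]
If $(R\cap E)^x\neq L$, then $(R^x\cap N_G(L))L$ contains $(R\cap E)^xL=E$, so the term
indexed by $x$ is zero. If $(R\cap E)^x=L$, then $L\normal R^x$, so this term is
$f(R^x)=f(R)$. The elements $x$ of the second kind form at most one coset of $N_G(L)$.
Thus $g_L(R)=f(R)$ if $R\cap E$ is conjugate to $L$, and $g_L(R)=0$ otherwise.

It follows that $f-\sum_Lg_L$ is an $E$-reduced lift of $v$, where $L$ runs over
representatives of the $G$-conjugacy classes of subgroups of order $p$ of $E$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

There is nothing to prove if $P=1$. If $P\neq1$ is cyclic, then its subgroup $Z$ of
order $p$ lies in every non-trivial subgroup, and each gluing datum $u$ equals
$r_P(\Inf_{P/Z}^Pu_Z)$.

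So assume that $P$ is not cyclic. As $p$ is odd, it has a normal subgroup
$E\cong(\Z/p\Z)^2$ \cite[Theorem 5.4.10]{Go}. Let $C=C_P(E)$ and $Z$ be as in
Section~\ref{ranktwo}, and put
\[
\cR=\{R\leq P \;:\; |R|=p,\ R\not\leq C\}.
\]
Since $|P:C|\leq p$, this is the set of non-trivial subgroups which do not meet~$C$.

\begin{lemma}\label{reduction}
Modulo $\Img r_P$, every gluing datum is congruent to one which vanishes outside $\cR$.
\end{lemma}

\begin{proof}
Let $u$ be a gluing datum. We apply Lemma~\ref{patch} twice.

\smallskip\noindent\emph{First step: $N=E$.} Choose a lift $f_E$ of $u_E$. Let $L<E$
have order $p$, and let $g$ be a lift of $u_L$. By (G2), the functions $f_E$ and $g$
restrict to lifts of the same element of $D\big(N_P(L)/E\big)$. Adding to $g$ the
inflation of the difference of these restrictions, we get a lift $f_L$ of $u_L$ which
agrees with $f_E$ on the subgroups between $E$ and $N_P(L)$. Do this for one $L$ in each
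conjugacy class, and set $f_{{}^xL}={}^xf_L$. Condition \eqref{agree} holds, because
$R\cap E$ is either $Q$ or $E$. So we may assume that $u$ vanishes at all subgroups
meeting $E$.

\smallskip\noindent\emph{Second step: $N=C$.} Let $1<Q\leq C$. We claim that $u_Q$ has a
unique lift $f_Q$ which vanishes on all subgroups meeting $E$. If $Q$ meets $E$, this is
the zero function. Otherwise $EQ/Q\cong E$ is a normal subgroup of $N_P(Q)/Q$. A subgroup
$R/Q$ meets it if and only if $R$ meets $E$, since $R\cap EQ=(R\cap E)Q$. Its non-trivial
subgroups are the $LQ/Q$ with $1<L\leq E$, and $u_{LQ}=0$. By (G2), the claim follows
from Proposition~\ref{reduced}.

Uniqueness gives ${}^xf_Q=f_{{}^xQ}$. To check \eqref{agree}, let $Q\leq R\leq N_P(Q)$
and put $S=R\cap C$. If $R$ meets $E$, then $f_Q(R)=0=f_S(R)$. If not, note that
$Q\normal S$ and that $M=N_P(Q,S)$ contains $R$ and $E$. The restrictions of $f_Q$ and
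$f_S$ to $M/S$ are $(ES/S)$-reduced, and by (G2) they lift the same element of $D(M/S)$.
By Proposition~\ref{reduced} they are equal, so again $f_Q(R)=f_S(R)$.
Lemma~\ref{patch} now gives the result.
\end{proof}

\begin{lemma}\label{residual}
Let $u$ be a gluing datum which vanishes outside $\cR$. Then
$u_R\in T\big(N_P(R)/R\big)$ for all $R\in\cR$, and the following are equivalent:
\begin{itemize}
\item[(a)] $u\in\Img r_P$;
\item[(b)] $h_P(u)=0$;
\item[(c)] $u_R\in\Z\,\Omega_{N_P(R)/R}$ for all $R\in\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
A subgroup properly containing a member of $\cR$ is not in $\cR$. So the first assertion
follows from (G2) and (T1). Proposition~\ref{complex} shows that (a) implies (b).

Assume (c). For one $R$ in each conjugacy class in $\cR$, choose an integer $n_R$ with
$u_R=n_R\,\Omega_{N_P(R)/R}$. Let $f\in B^*(P)$ take the value $n_R$ on the class of $R$,
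and the value $0$ outside $\cR$. By Theorem~\ref{presentation},
$r_P\big(\Psi_P(f)\big)=u$, which proves (a).

Assume (b), and write $w_{A,F}=m_F-m_A$ for the cocycle \eqref{cocycle}. As
$\mu(1,Y)=-1$ when $|Y|=p$, we have
\begin{equation}\label{sigmasimple}
\sigma_F(u)=\sum_{Y\in\cR,\;Y\leq F}\Inf_{F/Y}^Fu_{F,Y}
\end{equation}
for all $F\in\A(P)$. If $A\in\A(C)$, then also $AE\in\A(C)$, and $\sigma_A(u)$,
$\sigma_{AE}(u)$ and $\sigma_E(u)$ are all zero. Therefore
\begin{equation}\label{constant}
m_A=m_{AE}=m_E\qquad\text{for all }A\in\A(C).
\end{equation}

Fix $R\in\cR$. Since $P=RC$, we have $N_P(R)=C_P(R)=R\times W$ with $W=C_C(R)$. The
maximal elementary abelian subgroups of $N_P(R)/R$ are the groups $F/R$, where
$F=R\times A$ and $A$ is a maximal elementary abelian subgroup of $W$. Each such $A$
contains the central subgroup $Z$. By Corollary~\ref{detection}, to prove (c) it is
enough to find an integer $t$, independent of $A$, such that $u_{F,R}=t\,\Omega_{F/R}$.
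If $Z$ is the only subgroup of order $p$ of $W$, then $A=Z$ is the only possibility, and
$t$ exists by (T2). So we may assume that every $A$ has rank at least~2.

Fix $A$, and let $Y$ run over the members of $\cR$ contained in $F$. None of them lies in
$A$, and $F/Y\cong A$. By (T2), there are unique integers $t_Y$ with
$u_{F,Y}=t_Y\,\Omega_{F/Y}$. Let $K\in\A(F)$, and restrict \eqref{sigmasimple} to $K$. If
$Y\leq K$, the term indexed by $Y$ restricts to the corresponding term of $\sigma_K(u)$.
If $Y\not\leq K$, then $K$ embeds in $F/Y$, and this term restricts to $t_Y\Omega_K$.
Hence
\[
w_{K,F}=\sum_{Y\not\leq K}t_Y .
\]
Taking $K=A$ and $K=RZ$, and using \eqref{constant}, we obtain
\[
m_{RZ}-m_E=m_{RZ}-m_A=w_{A,F}-w_{RZ,F}=\sum_{Y\leq RZ}t_Y .
\]
By Lemma~\ref{conjugates}, the subgroups $Y$ in the last sum are the $p$ conjugates of
$R$ under $E$. The group $E$ centralizes $A$ and normalizes $RZ$, so it normalizes $F$.
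Thus $t_Y=t_R$ for each of them, by (G1). We conclude that
\[
t_R=\frac{m_{RZ}-m_E}{p},
\]
which does not depend on $A$. This proves (c).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $u\in\Ker h_P$. By Lemma~\ref{reduction}, there is $v\in D(P)$ such that $u-r_P(v)$
vanishes outside $\cR$. This datum is in $\Ker h_P$ by Proposition~\ref{complex}, hence
in $\Img r_P$ by Lemma~\ref{residual}. So $u\in\Img r_P$.
\end{proof}

\begin{remark}
The surjectivity of $\Psi_G$ was used only for groups $G$ of order less than $|P|$, and
the solution we constructed lies in $\Img\Psi_P$. Applied to $u=r_P(v)$, the argument
therefore gives $D(P)=T(P)+\Img\Psi_P$. By induction, it would have been enough to know
in Theorem~\ref{presentation} that $\Img\Psi_G$ contains $T(G)$.
\end{remark}

\section{Example: the group $X_{p^5}$}\label{example}

The two lemmas of Section~\ref{proof} also describe the group of obstructions.

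\begin{corollary}\label{cokernel}
Let $P$ be non-cyclic, and let $[\cR]$ be a set of representatives of the conjugacy
classes in $\cR$. Then
\[
\Img h_P\;\cong\;\Coker r_P\;\cong\;
\bigoplus_{R\in[\cR]}T\big(N_P(R)/R\big)\big/\Z\,\Omega_{N_P(R)/R}.
\]
\end{corollary}

\begin{proof}
The first isomorphism is Theorem~\ref{main}. Any family of elements
$u_R\in T\big(N_P(R)/R\big)$, for $R\in[\cR]$, extends by conjugation to $\cR$, and by
zero to the other subgroups. By (T1) the result is a gluing datum. By
Lemmas~\ref{reduction} and~\ref{residual}, these data map onto $\Coker r_P$, and those
mapping to zero are characterized by condition~(c).
\end{proof}

Write $X_{p^n}$ for the extraspecial group of order $p^n$ and exponent $p$, and take
$P=X_{p^5}$. For $E$ we may choose any subgroup of order $p^2$ containing the centre, and
then $|C|=p^4$. The set $\cR$ has $(p^5-p^4)/(p-1)=p^4$ members, forming $p^3$ conjugacy
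classes, and $N_P(R)/R\cong X_{p^3}$ for each of them.

The group $T(X_{p^3})$ has rank $p+1$ by \cite{Al}. It is torsion free by
Corollary~\ref{detection} and (T2). Restriction to a subgroup of order $p^2$ shows that
$\Z\,\Omega_{X_{p^3}}$ is a direct summand, so the quotient by this summand is free of
rank $p$. Corollary~\ref{cokernel} now gives $\Coker r_P\cong\Z^{p^4}$, in agreement with
the rank found in \cite[Section 6]{Bglue}.

\end{document}
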